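\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}

\title{Frobenius Traces and the Density of Vanishing $p$-Curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to density zero, the set of primes at which a linear foliation on a product of elliptic curves over $\Q$ has vanishing $p$-curvature. The foliation may have arbitrary algebraic slopes, and the set is always given by a Chebotarev condition. If the curves are pairwise non-isogenous and at most one has complex multiplication, vanishing at any positive density of primes forces the leaves to be algebraic. The main step is an unconditional power-saving estimate: for a curve without complex multiplication and an irrational algebraic number $\theta$, the product $\theta a_p$ is rarely congruent to an integer of size at most $p^{1-\delta}$.
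\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. A subspace $\h\subset\operatorname{Lie}A$ is \emph{$p$-closed} at a prime $\p\mid p$ of $K$ if its reduction modulo $\p$, viewed as a space of invariant derivations, is stable under $\partial\mapsto\partial^p$. Equivalently, the foliation defined by $\h$ has vanishing $p$-curvature at $\p$. We write $\mathcal P(\h)$ for the set of rational primes lying below such a $\p$. Up to a finite set, it does not change when $K$ is enlarged.

Bost \cite{Bost}, extending work of D.~and G.~Chudnovsky \cite{CC}, proved that if $\h$ is $p$-closed at all but finitely many $\p$, then it is the Lie algebra of an abelian subvariety. Herblot's refinement of the method \cite{Herblot} tolerates a sufficiently small density of exceptions. These results leave open how large $\mathcal P(\h)$ is when $\h$ is not algebraic, and even whether it has a density. The corresponding problem for differential equations is raised, with experiments, by Movasati \cite{Movasati}. Here we solve it for products of elliptic curves over $\Q$. A \emph{Chebotarev set} is the set of primes whose Frobenius class in a fixed finite Galois extension of $\Q$ belongs to a fixed union of conjugacy classes. Isogenies are always taken over $\Qb$.

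\begin{theorem}\label{curvature}
Let $A=E_1\times\cdots\times E_g$, where the $E_i$ are elliptic curves over $\Q$, and let $\h$ be a subspace of $\operatorname{Lie}A\otimes\Qb$. Then $\mathcal P(\h)$ differs from a Chebotarev set by a set of density zero. In particular, it has a rational natural density.

If the $E_i$ are pairwise non-isogenous and at most one has complex multiplication (CM), this density is zero unless $\h$ is the Lie algebra of an abelian subvariety.
\end{theorem}

Both hypotheses in the second assertion are needed. The line of slope $\sqrt2$ on $E\times E$ is $p$-closed for $p\equiv\pm1\pmod 8$. On a product of two CM curves, every line is $p$-closed at the common supersingular primes.

The link with point counting is the Hasse invariant. An invariant derivation on $E/\Q$ satisfies $\partial^p\equiv a_p\partial\pmod p$, where $a_p=a_p(E)=p+1-\#E(\mathbb F_p)$. Hence the line of slope $c\ne0$ on $E\times E'$ is $p$-closed at $\p$ exactly when
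\[
a_p(E')\equiv\theta\,a_p(E)\pmod\p,\qquad \theta=c/\operatorname{Frob}_\p(c).
\]
For rational $\theta$ and large $p$, Hasse's bound turns this congruence into an equation, to which the theorems of Serre and Faltings apply. For general $\theta$ it gives no such equation. We treat this case with the following estimate, which uses nothing about $a_p(E')$ except its size.

\begin{theorem}\label{main}
Let $E/\Q$ be an elliptic curve without CM, and let $\theta$ be an irrational algebraic number. Put $\kappa=1/3$ if $\theta$ has a real conjugate, and $\kappa=1/9$ otherwise. For $\sqrt X\le M\le X$, let $S(X,M)$ be the set of primes $p\le X$ of good ordinary reduction such that
\[
\theta a_p\equiv m\pmod\p
\]
for some prime $\p\mid p$ of $\Q(\theta)$ and some integer $m$ with $|m|\le M$. Then for every $\varepsilon>0$,
\[
\#S(X,M)\ll_{E,\theta,\varepsilon}X^{1+\varepsilon}(M/X)^{\kappa}.
\]
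\end{theorem}

The theorem saves a power of $X$ whenever $M\le X^{1-\delta}$, and no saving is possible for $M=X$. In \S\ref{corollaries} we deduce the next statement, and from it Theorem \ref{curvature}.

\begin{corollary}\label{homogeneous}
Let $E,E'$ be non-isogenous elliptic curves over $\Q$, with traces $a_p,a_p'$, and let $P\in\Z[x,y]$ be nonzero and homogeneous. The primes with $a_pa_p'\ne0$ and $p\mid P(a_p,a_p')$ have density zero.
\end{corollary}

Here is a concrete case with a power saving.

\begin{corollary}\label{cubic}
If $E$ has no CM, then $p$ divides $a_p'^{\,3}-2a_p^3$ for only $O(X^{5/6+\varepsilon})$ primes $p\le X$.
\end{corollary}

Corollary \ref{homogeneous} is an analogue of Schneider's theorem on quotients of elliptic periods \cite{Schneider} in the ring $\prod_p\mathbb F_p/\bigoplus_p\mathbb F_p$. Luca and Zudilin \cite{LZ} proved the transcendence of the single element $(a_p)_p$ of this ring; see also \cite{MS}.

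Our proof compares $E$ with the CM lifts of its reductions, as in the bound for supersingular primes in \cite{Elkies}. We map the modular curve in many ways into an orthogonal modular variety of large dimension, and attach a tangent vector to each image of $E$. Modulo every prime of $S(X,M)$, these vectors become normal to special divisors. An interpolation determinant is then divisible by a high power of each such prime. This use of divisibility goes back to Gallagher's larger sieve \cite{Gallagher} and Heath-Brown's determinant method \cite{HB}. Matsusaka \cite{Matsusaka} and Bachmann \cite{Bachmann} recently used determinants to prove other non-vanishing results modulo $p$. We show that our determinant is nonzero by H\"ormander's $L^2$ estimate, which Bombieri \cite{Bombieri} introduced into transcendence theory.

\section{Congruences for pullbacks of orthogonal modular forms}

Fix a positive multiple $r$ of $8$ and put $n=r+10$. Implied constants may depend on $r$, $E$ and $\theta$. With $U$ the hyperbolic plane, let
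\[
L=U\oplus L_1,\qquad L_1=U\oplus\mathsf E_8\oplus\mathsf E_8^{r/8}.
\]
Then $L$ is even unimodular of signature $(n,2)$. Write $Q$ for its quadratic form and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $\mathcal C$ be one of the two components of
\[
\{w\in L\otimes\C:\ Q(w)=0,\ (w,\bar w)<0\}.
\]
Its tangent space at $w$ is $w^\perp$. Let $G$ be the identity component of $O(L\otimes\R)$ and $\Gamma$ the stabilizer of $L$ in $G$. By Eichler's criterion \cite[Prop.~3.3]{GHS}, $\Gamma$ is transitive on primitive isotropic vectors. A modular form of weight $k$ is a holomorphic function on $\mathcal C$ that is homogeneous of degree $-k$ and invariant under a subgroup of finite index in $\Gamma$.

Fix a primitive isotropic vector $e$ in the first copy of $U$. Let $Z(w)$ be the $L_1$-component of $w/(w,e)$. The map $Z$ identifies $\mathcal C/\C^\times$ with a tube domain in $L_1\otimes\C$, on which $Q(\im Z)<0$.

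We need just one modular form, the additive lift of $\Delta=\sum c_\Delta(j)q^j$ (see \cite{Gritsenko} or \cite[Thm.~14.3]{Borcherds}). It is the nonzero cusp form for $\Gamma$, of weight $k=11+n/2$, given by
\[
\Psi(w)=(w,e)^{-k}\psi(Z(w)),\qquad
\psi(Z)=\sum_v\sum_{j\mid v}j^{k-1}c_\Delta\bigl(-Q(v)/j^2\bigr)\exp(2\pi i(v,Z)).
\]
The sum is over $v\in L_1$ with $Q(v)<0$ and $(v,\im Z)>0$. The Fourier coefficients are integers. Since $\Psi$ is a cusp form,
\begin{equation}\label{cusp}
\psi(Z)\ll|Q(\im Z)|^{-k/2}.
\end{equation}

\begin{lemma}\label{charts}
For each $w\in\mathcal C$ there are rational $g_0,\dots,g_n\in G$ with the following property. If $f_j=\Psi\circ g_j$, then $f_0(w)\ne0$ and the quotients $x_j=f_j/f_0$, $1\le j\le n$, are local coordinates at $Z(w)$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset w^\perp$ be the common kernel of the differentials at $w$ of all $\Psi\circ g$ with $g$ rational. By density we may allow all $g\in G$. Thus $\mathcal N$ is stable under the stabilizer $SO(n)$ of $w$. If it is nonzero, it contains $\C w$ or $\langle w,\bar w\rangle^\perp$.

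In the first case $\Psi(gw)=0$ for all $g$, so $\Psi=0$. In the second, the function $g\mapsto\Psi(gw)$ is killed by the noncompact part of the Cartan decomposition at $w$. This part generates $\operatorname{Lie}G$, so the function is constant. But $G$ contains rotations sending $w$ to $\exp(it)w$, so again $\Psi=0$.

Hence $\mathcal N=0$, and some $n+1$ translates have independent differentials at $w$. By Euler's identity one of them is nonzero at $w$, and we take it as $f_0$.
\end{proof}

We call such a system a \emph{chart}. Only finitely many charts will be used, and for the rest of this section we fix one. Multiplying all the $g_j$ by one positive integer $c$, we assume that $g_jL\subset L$. For $w\in\mathcal C$ and $u\in w^\perp$, define
\[
F(w)=(f_0f_j)_{0\le j\le n},\qquad
W(w,u)=\frac1{2\pi i}\bigl(f_0\,\partial_uf_j-f_j\,\partial_uf_0\bigr)_{1\le j\le n},
\]
and put $y(w,u)=(F(w);W(w,u))\in\C^{2n+1}$. The map $W$ is linear in $u$, and $W(w,w)=0$.

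For a family $\mathcal Y$ of vectors with $2n+1$ coordinates, let $\rk_N\mathcal Y$ be the rank of the matrix of values on $\mathcal Y$ of all monomials of degree $N$. This rank does not change if each of the two blocks is multiplied by a nonzero constant, the same for the whole family.

\begin{lemma}\label{special}
For $H,N\ge1$,
\[
\rk_N\{y(w,\nu):\nu\in L,\ 0<Q(\nu)\le H,\ w\in\mathcal C\cap\nu^\perp\}\ll H^{1+n/2}N^n.
\]
\end{lemma}

\begin{proof}
Choose a neat subgroup $\Gamma'\subset\Gamma$ of finite index fixing every $f_j$. We need only one $\nu$ from each $\Gamma'$-orbit. Let $V_\nu$ be the invariant volume of $\Gamma'_\nu\backslash(\mathcal C\cap\nu^\perp)/\C^\times$. By the Siegel--Weil formula for the degrees of special divisors \cite{Kudla}, the sum of the $V_\nu$ over the orbits with $Q(\nu)=j$ is a constant times the $j$th coefficient of the level one Eisenstein series of weight $1+n/2$. This is $O(j^{n/2})$. It therefore suffices to show that each $\nu$ contributes $O(V_\nu N^n)$.

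The coordinates of $y(\,\cdot\,,\nu)$ are modular forms for $\Gamma'_\nu$ on $\mathcal C\cap\nu^\perp$, of weights $2k$ and $2k+1$. Adjoin to them the restrictions of a fixed system of forms of one weight embedding $\Gamma'\backslash\mathcal C/\C^\times$ in projective space \cite{BB}. The resulting map from $\mathcal C\cap\nu^\perp$ to affine space has discrete fibers. So the Zariski closure $\mathcal Z$ of its image is irreducible of dimension at least $n$.

Let $\mathcal H(N)$ be the dimension of the space of polynomial functions of degree at most $N$ on $\mathcal Z$. These functions are sums of modular forms of weights $O(N)$. By Koecher's principle and Hirzebruch--Mumford proportionality \cite{Mumford}, the forms of weight $l$ for $\Gamma'_\nu$ have dimension at most $(CV_\nu+o(1))l^{n-1}$ as $l\to\infty$, with $C$ depending only on $n$. Thus $\limsup \mathcal H(N)/N^n\ll V_\nu$. It follows that $\dim\mathcal Z=n$ and $\deg\mathcal Z\ll V_\nu$. Finally, $\mathcal H(N)\le\binom{N+n}{n}\deg\mathcal Z$ for every $N$, by \cite{Chardin}.
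\end{proof}

We now bring in the modular curve. Let $T=\Z^3$, with basis $\epsilon_0,\epsilon_1,\epsilon_2$ and form $Q_T(s)=s_0s_2-s_1^2$. Put $\omega(\tau)=(1,\tau,\tau^2)$ for $\im\tau>0$. A \emph{datum of multiplier $d$} is a triple $(\iota,\mu_1,\mu_2)$, where
\begin{itemize}
\item $\iota:T\to L$ is linear, $Q\circ\iota=dQ_T$ with $d$ a positive integer, and $\iota\omega(\tau)\in\mathcal C$;
\item $\mu_1,\mu_2\in L$ are orthogonal to $\iota T$.
\end{itemize}
The orthogonal complement of $\iota T$ is positive definite. A datum defines vector-valued functions of $\tau$:
\[
F^\iota=F(\iota\omega),\quad W_0=W(\iota\omega,\iota\omega'),\quad
W_1=W(\iota\omega,\mu_1),\quad W_2=W(\iota\omega,\mu_2).
\]
Put $\ell=2c^2d$; in our application $\ell\ge3$.

Regard $\Qb$ as a subfield of $\C$. Write $E(\C)=\C/(\Z+\Z\tau_0)$ with $\im\tau_0\ge\sqrt3/2$, and let $\varpi=2\pi i\,\Omega\,dz$ be the differential of a minimal Weierstrass equation. For a modular form $\Phi$ of weight $l$ on $\Gamma(\ell)\subset SL_2(\Z)$, set $\Phi(E)=\Omega^{-l}\Phi(\tau_0)$.

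\begin{proposition}\label{size}
Each coordinate $\Phi$ of $F^\iota$ is a modular form of weight $4k$ on $\Gamma(\ell)$, and each coordinate $\Phi$ of $W_0,W_1,W_2$ is one of weight $4k+2$. In both cases the Fourier coefficients lie in $\ell^{-2k-1}\Z[\zeta_\ell]$, the number $\ell^{2k+1}\Phi(E)$ is an algebraic integer, and all conjugates of $\Phi(E)$ are $O(1+Q(\mu_1)+Q(\mu_2))$.
\end{proposition}

\begin{proof}
First consider
\[
\phi=\Psi(\iota\omega),\qquad \phi_\mu=(2\pi i)^{-1}(\partial_\mu\Psi)(\iota\omega),
\]
where $\mu\in L$ is orthogonal to $\iota T$. An element $\gamma\in SL_2(\Z)$ acts on $T$ by the isometry $S_\gamma$ with $S_\gamma\omega(\tau)=j(\gamma,\tau)^2\omega(\gamma\tau)$, where $j(\gamma,\tau)$ is the usual automorphy factor. Slashing $\phi$ and $\phi_\mu$ by $\gamma$, in weights $2k$ and $2k+2$, replaces $\iota$ by $\iota S_\gamma$.

The orthogonal projection of $L$ to $\iota T\otimes\Q$ lies in $\frac1{2d}\iota T$. So if $\gamma\equiv1\pmod{2d}$, then $S_\gamma$, extended by the identity on $(\iota T)^\perp$, belongs to $\Gamma$. Hence $\phi$ and $\phi_\mu$ are invariant under $\Gamma(2d)$.

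To expand them at infinity, apply an element of $\Gamma$ so that $\iota\epsilon_2\in\Z e$. Then $d_0=(\iota\omega(\tau),e)=(\iota\epsilon_0,e)$ is an integer dividing $d$, and $(\mu,e)=0$. Let $v_0,v_1,\mu'$ be the $L_1$-components of $\iota\epsilon_0,\iota\epsilon_1,\mu$. They satisfy
\[
Q(v_1)=-d,\qquad Q(\mu')=Q(\mu),\qquad (v_1,\mu')=0.
\]
For $h\in\Z$ put
\[
\Xi_h(\tau,s)=d_0^{-k}\,\psi\bigl((hv_0+\tau v_1+s\mu')/d_0\bigr).
\]
Then $\phi=\Xi_1(\tau,0)$ and $2\pi i\phi_\mu=\partial_s\Xi_1(\tau,0)$. Only positive powers of $q=\exp(2\pi i\tau)$ occur, each from finitely many terms. So $\phi$ has coefficients in $d^{-k}\Z[\zeta_d]$, while $\phi_\mu$ and $\phi'/2\pi i$ have coefficients in $d^{-k-1}\Z[\zeta_d]$.

A Galois automorphism, applied to the coefficients, replaces $\Xi_1$ by some $\Xi_h$. By \eqref{cusp}, we have $\Xi_h\ll1$ for $\im\tau\ge\frac12$ and $|s|\le\frac14(1+Q(\mu))^{-1/2}$. By Cauchy's estimate, the conjugate series of $\phi$ and $\phi'/2\pi i$ are $O(1)$ at $\tau_0$, and those of $\phi_\mu$ are $O(1+Q(\mu))$.

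Apply all this to $g_j\iota S_\gamma$ and $g_j\mu_i$, whose multiplier is $c^2d$. The coordinates of $W_0$ are first Rankin--Cohen brackets, so every $\Phi$ is modular of the stated weight. The statements about coefficients and conjugate series hold for every $\Phi|\gamma$ with $\gamma\in SL_2(\Z)$.

Now form $\prod_\gamma(Y-\ell^{2k+1}\Phi|\gamma)$, with $\gamma$ running over $\Gamma(\ell)\backslash SL_2(\Z)$. Its coefficients are level one forms with Fourier coefficients in $\Z[\zeta_\ell]$. They are therefore polynomials over that ring in $\Delta$ and the normalized Eisenstein series of weights $4$ and $6$, which all take integer values at $(E,\varpi)$. This proves integrality. Conjugating the polynomial amounts to conjugating the series $\Phi|\gamma$. So each conjugate of $\Phi(E)$ is $\Omega^{-l}$ times the value at $\tau_0$ of one of the conjugate series bounded above.
\end{proof}

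By the $q$-expansion principle \cite[\S1.6]{Katz}, these $\Phi$ are algebraic modular forms over $\Z[1/\ell,\zeta_\ell]$. The number $\Phi(E)$ is the value at $(E,\varpi,\alpha)$, where $\alpha$ is the level structure given by $\tau_0$. We attach to each datum the vector
\[
\mathbf y=\bigl(F^\iota(E);\ W_0(E)+W_1(E)+\theta W_2(E)\bigr).
\]
Its coordinates lie in $\Q(\theta,E[\ell])$. Up to a fixed scaling of the two blocks,
\begin{equation}\label{point}
\mathbf y=y(w,u),\qquad w=\iota\omega(\tau_0),\quad u=\iota\omega'(\tau_0)+\mu_1+\theta\mu_2.
\end{equation}

\begin{proposition}\label{modp}
Let $p\nmid\ell$ be a prime of good ordinary reduction. Let $\PP\mid p$ be a place of $\Qb$ with $\theta a_p\equiv m\pmod\PP$ for some $m\in\Z$. Suppose that a family of data of multiplier $d$ satisfies
\[
4pd+Q(a_p\mu_1+m\mu_2)\le H.
\]
Then the reductions modulo $\PP$ of its vectors $\mathbf y$ have $\rk_N\ll H^{1+n/2}N^n$.
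\end{proposition}

\begin{proof}
Write $a=a_p$. By Deuring's lifting theorem \cite[Ch.~13, \S5]{Lang}, the reduction of $E$ lifts, together with its Frobenius endomorphism, to a curve $\tilde E/\Qb$ with good reduction at $\PP$. Lift the differential and the level structure as well. Every algebraic modular form over $\Z[1/\ell,\zeta_\ell]$ takes congruent values at the two triples. Choose $\delta=\sqrt{a^2-4p}$ with $\delta\equiv a\pmod\PP$. Then
\[
\mathbf y\equiv\tilde{\mathbf y}:=\bigl(F^\iota(\tilde E);\ a^{-1}(\delta W_0+aW_1+mW_2)(\tilde E)\bigr)\pmod\PP.
\]

The lifted level structure has the same Weil pairing as $\alpha$. So $\tilde E$ with this structure corresponds to a point $\tilde\tau$ of the upper half plane, which does not depend on the datum. The lifted Frobenius gives an equation $c_2\tilde\tau^2+c_1\tilde\tau+c_0=0$ with integer coefficients and discriminant $a^2-4p$. The vector $\lambda=(2c_2,-c_1,2c_0)\in T$ satisfies
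\[
\lambda=2c_2\,\omega(\tilde\tau)-(2c_2\tilde\tau+c_1)\,\omega'(\tilde\tau),\qquad
2c_2\tilde\tau+c_1=\pm\delta,\qquad Q_T(\lambda)=4p-a^2.
\]
Put $\tilde w=\iota\omega(\tilde\tau)$. Modulo $\C\tilde w$, the vector $\delta\iota\omega'(\tilde\tau)+a\mu_1+m\mu_2$ equals
\[
\nu=\mp\iota\lambda+a\mu_1+m\mu_2\in L.
\]
We have $\nu\perp\tilde w$ and $0<Q(\nu)\le H$. Up to a scaling of the blocks that is independent of the datum, $\tilde{\mathbf y}=y(\tilde w,\nu)$. Lemma \ref{special} bounds the rank of the $\tilde{\mathbf y}$, and reduction cannot increase it.
\end{proof}

\section{Interpolation}

We next find many data whose vectors impose independent conditions in characteristic zero. This is where we use that $E$ has no CM and that $\theta$ is irrational. The set $S(X,M)$ depends only on the minimal polynomial of $\theta$, so we take $\theta$ real if it has a real conjugate.

\begin{theorem}[Schneider \cite{Schneider}; Masser {\cite[Ch.~I]{Masser}}]
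The number $\tau_0$ is transcendental. If $\beta$ is algebraic of bounded degree and of naive height at most $H$, where $H\ge3$, then $\log|\tau_0-\beta|\ge-C(\log H)^4$. Here $C$ depends only on $E$ and the bound on the degree.
\end{theorem}

Put $\mathcal L=(\log X)^5$, with $X$ large. Let $P\ne0$ be a polynomial of degree at most $2$ whose coefficients lie in $\Z+\Z\theta$ and have integer coordinates of size at most $X^2$. Factor $P$, and apply the theorem to its roots and Liouville's inequality to its leading coefficient. This gives
\begin{equation}\label{dioph}
|P(\tau_0)|>2\exp(-\mathcal L).
\end{equation}

Let $\mathcal S\subset\C^m$ be finite and $A\ge1$. A \emph{weight of size $A$} for $\mathcal S$ is a compactly supported function $\varphi:\C^m\to[-\infty,0]$ such that
\begin{itemize}
\item $\varphi$ is finite and continuous off $\mathcal S$;
\item $\varphi(\xi)\le\log|\xi-\xi_0|+O(1)$ near each $\xi_0\in\mathcal S$, with no uniformity required;
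\item $\varphi+A|\xi|^2$ is plurisubharmonic.
\end{itemize}
The last condition is local. It is preserved by maxima, and sizes add under sums. A holomorphic change of variables multiplies the size by at most the square of a bound for its derivative.

\begin{lemma}\label{hormander}
Suppose that $\mathcal S$ has a weight of size $A$ supported in a fixed ball. Then every function on $\mathcal S$ is the restriction of a polynomial of degree $O(A)$. The constant depends only on $m$ and the ball.
\end{lemma}

\begin{proof}
For a suitable $C$, the function $\Theta=2m\varphi+CA\log(1+|\xi|^2)$ is plurisubharmonic. Let $f$ be smooth, compactly supported, and locally constant near $\mathcal S$ with the prescribed values. By \cite[Thm.~4.4.2]{Hormander}, there is a solution of $\bar\partial g=\bar\partial f$ with
\[
\int|g|^2\exp(-\Theta)(1+|\xi|^2)^{-2}<\infty.
\]
Near each point of $\mathcal S$, the function $g$ is holomorphic and $\exp(-\Theta)$ is not integrable. So $g$ vanishes on $\mathcal S$. The integral also shows that the entire function $f-g$ is a polynomial of degree $O(A)$.
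\end{proof}

Write elements of $\Z^5$ as $(t,m_1,m_2)$, where $t=t_0+t_1x+t_2x^2$ is a polynomial, and define
\[
\Pi(t,m_1,m_2)=\bigl(t(\tau_0),\ t'(\tau_0)+m_1+\theta m_2\bigr)\in\C^2.
\]
This map is injective. The map $t\mapsto(t(\tau_0),\im t'(\tau_0))$ is an isomorphism $\R^3\to\C\times\R$. Hence $\Lambda=\Pi(\Z^4\times0)$ is a lattice in $\C^2$.

\begin{proposition}\label{weights}
Let $R$ be a sufficiently large integer. Put $R'=R$ if $\theta$ is real, and $R'=R^4$ otherwise. Suppose that $R'\le B\le X$. There is a set $\Sigma\subset\Z^5$ with $\#\Sigma\gg B^4R$, whose elements satisfy $|t|,|m_1|\ll B$ and $|m_2|\ll R'$, such that $\Pi(\Sigma)$ has a weight of size $O(R^{1/2}\mathcal L)$ supported within $O(B)$ of the origin.
\end{proposition}

\begin{proof}
Take unitary coordinates $(\xi,\eta)$ on $\C^2$ and a number $Y\ge1$. A \emph{cluster} with center $(\xi_0,\eta_0)$ is a set of $s$ points $(\xi_0,\eta_j)$ with $|\eta_j-\eta_0|\le Y$. Its \emph{cylinder} is the set
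\[
|\xi-\xi_0|\le1,\qquad |\eta-\eta_0|\le3Y,
\]
and its \emph{core} is the part of the cylinder where $|\xi-\xi_0|\le\exp(-\mathcal L)$.

Let $\rho(z)=\log|z|+(1-|z|^2)/2$ for $|z|\le1$, and $\rho(z)=0$ otherwise. Then $\min(0,\log|z|)\le\rho\le0$, and $\rho+|z|^2/2$ is subharmonic. Fix a smooth $\chi:\C\to[0,1]$ equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. The function
\[
\max\Bigl\{\rho(\xi-\xi_0),\ \ \sum_{j=1}^s\rho\Bigl(\frac{\eta-\eta_j}Y\Bigr)-\mathcal L\chi\Bigl(\frac{\eta-\eta_0}Y\Bigr)\Bigr\}
\]
is a weight of size $O(\mathcal L+s/Y^2)$ for the cluster, supported in its cylinder.

Off the core, the sum over $j$ may be deleted without changing the maximum. Indeed, where that sum is nonzero we have $\chi=1$, while the first entry exceeds $-\mathcal L$. So off the core the size is locally $O(\mathcal L)$.

Now add these functions over a finite family of clusters. If every point of $\C^2$ lies in at most $A$ cylinders and in $O(1)$ cores, the sum is a weight of size
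\begin{equation}\label{total}
O(A\mathcal L+s/Y^2).
\end{equation}

\emph{Case 1: $\theta$ is real.} Use the standard coordinates and put $Y=\lceil R^{1/2}\rceil$. For each $t$ with $|t|\le B$ and each integer $0\le j<B/Y$, take the points $\Pi(t,m_1,m_2)$ with
\[
1\le m_2\le R,\qquad jY\le m_1+\theta m_2<(j+1)Y.
\]
They form a cluster with $s=YR$ and center $(t(\tau_0),t'(\tau_0)+jY)$. Altogether there are $\gg B^4R$ points.

If a given point lies in the cylinder indexed by $(t,j)$, then $t(\tau_0)$ is known up to $O(1)$ and $\im t'(\tau_0)$ up to $O(Y)$. This leaves $O(Y)$ choices for $t$, and then $O(1)$ for $j$. By \eqref{dioph}, cores with different $t$ are disjoint. Thus \eqref{total} is $O(R^{1/2}\mathcal L)$.

\emph{Case 2: $\theta$ is not real.} The torus $\C^2/\Lambda$ is covered by $O(R^3)$ sets of diameter $R^{-3/4}$. Applying the pigeonhole principle to the multiples of $(0,\theta)$, we find
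\[
v=\Pi(\hat t,\hat m_1,\hat m_2),\qquad 1\le\hat m_2\ll R^3,\qquad |v|\le R^{-3/4}.
\]
Then $|\hat t|,|\hat m_1|\ll R^3$. Also $\hat t\ne0$, since otherwise $|v|\ge|\im\theta|$, which is false for large $R$.

Put $Y=R^{1/4}$ and take $\C v$ as the $\eta$-axis. For each $\gamma\in\Lambda$ with $|\gamma|\le B$, take the cluster $\{\gamma+jv:1\le j\le R\}$ with center $\gamma$. There are $\gg B^4R$ points in all, and their coordinates in $\Z^5$ satisfy the required bounds. A volume count shows that each point of $\C^2$ lies in $O(Y^2)$ cylinders.

Suppose that two cores meet. The difference $\gamma=\Pi(t,m_1,0)\ne0$ of their centers then satisfies $|\gamma|\ll Y$ and $|\det(\gamma,v)|\le2\exp(-\mathcal L)$. But $\det(\gamma,v)=P(\tau_0)$, where
\[
P=\theta\hat m_2t+(t\hat t\,'-\hat tt')+\hat m_1t-m_1\hat t
\]
has degree at most $2$. If $t\ne0$, then $P\ne0$ because $\theta$ is irrational. If $t=0$, then $P=-m_1\hat t\ne0$. Either case contradicts \eqref{dioph}. So the cores are disjoint, and \eqref{total} is again $O(R^{1/2}\mathcal L)$.
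\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\varepsilon<1/4$ and fix $r>70/\varepsilon$. Put
\[
R=\lfloor(X/M)^{2\kappa}\rfloor,\qquad
B=\lceil X^{1/2+\varepsilon}R^{-1/2}\rceil,\qquad
B'=\lceil B\sqrt X/M\rceil.
\]
We may assume that $R$ is large, since otherwise the bound is trivial. Then
\[
R'\le(X/M)^{1-\kappa}\le B'\le B\le X.
\]
Let $\Sigma$ and its weight $\varphi$ be given by Proposition \ref{weights}.

\emph{Step 1: the data.} View $(t,m_1,m_2)\in\Sigma$ as the linear form
\[
t_0s_0+t_1s_1+t_2s_2+m_1s_3+m_2s_4
\]
on $T\oplus\Z^2$. For an $r$-tuple of such forms, the sum of their squares is one of $O(B^{30})$ quadratic forms. We may therefore fix a form $q_0$ that arises from
\[
J\gg(B^4R)^rB^{-30}
\]
tuples. Put $b=C_0B$ and $b'=C_0B'$, where $C_0$ is a large fixed integer. Put $\sigma_0=s_0+s_2$, $\sigma_1=s_0-s_2$ and $\sigma_2=2s_1$, so that $4Q_T=\sigma_0^2-\sigma_1^2-\sigma_2^2$. The form
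\[
b^2(\sigma_0^2+3\sigma_1^2+3\sigma_2^2+s_3^2)+b'^2s_4^2-q_0
\]
has an integer matrix and is positive definite for large $C_0$. By Ko's theorem on forms in five variables \cite{Ko}, it is a sum of eight squares of integral linear forms. Fix these eight forms.

Each $\mathsf E_8$ contains eight orthogonal vectors with $Q=1$, and each $U$ contains a vector with $Q=-1$. Along these vectors, define a map $T\oplus\Z^2\to L$ as follows. Use $2b\sigma_1$ and $\pm2b\sigma_2$ in the two copies of $U$, the eight fixed forms in the first $\mathsf E_8$, and one of the $J$ tuples in $\mathsf E_8^{r/8}$. This map pulls $Q$ back to
\[
4b^2Q_T+b^2s_3^2+b'^2s_4^2.
\]
Let $\iota$ be its restriction to $T$, and let $\mu_1,\mu_2$ be the images of the last two basis vectors. For one choice of the sign, the same for all tuples, $\iota\omega$ lies in $\mathcal C$. We obtain $J$ data of multiplier $d=4b^2$, with $Q(\mu_1)=b^2$, $Q(\mu_2)=b'^2$ and $\mu_1\perp\mu_2$.

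\emph{Step 2: the rank in characteristic zero.} For each datum take $(w,u)$ as in \eqref{point}, and let $(Z,\dot Z)\in\C^{2n}$ be its image under the tangent map of $w\mapsto Z(w)$. The maps $\iota/b$ are bounded real similitudes of multiplier $4$, and the $\mu_i/b$ are bounded. So all the points $(Z,\dot Z)$ lie in a compact subset $\mathcal K$ of the tangent bundle of the tube, independent of $X$, $M$ and $C_0$.

The numbers $(w,e)/b\ne0$ and $(u,e)/b$ are fixed. Hence the $20$ coordinates of $(Z,\dot Z)$ along $U\oplus\mathsf E_8$ are the same for all $J$ points. The remaining coordinates come in $r$ pairs
\[
(Z_j,\dot Z_j)=b^{-1}\mathsf M\,\Pi(\mathbf t_j),
\]
where $(\mathbf t_1,\dots,\mathbf t_r)\in\Sigma^r$ is the tuple and $\mathsf M$ is a fixed invertible matrix.

Take the maximum of the $r$ functions $\varphi(b\mathsf M^{-1}(Z_j,\dot Z_j))$ and the $20$ functions $\rho(C_0(z-z^0))$, where $z$ runs over the constant coordinates and $z^0$ is the common value. This is a weight of size $O(B^2R^{1/2}\mathcal L)$ for a finite set containing our $J$ points. It vanishes as soon as one of its entries does. Its support therefore has diameter $O(1/C_0)$, with a constant independent of $C_0$.

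By Lemma \ref{charts} and compactness, finitely many charts cover $\mathcal K$. We fix $C_0$ so large that the support lies in a ball on which, for one of these charts, the map
\[
(Z,\dot Z)\longmapsto\bigl(x_j(Z),\ (2\pi i)^{-1}dx_j(\dot Z)\bigr)_{1\le j\le n}
\]
is biholomorphic, with uniform bounds on its image and on the derivative of its inverse. Transport the weight by this map and extend it by zero. The new coordinates are those of $y(w,u)/f_0(w)^2$, apart from its first entry $1$. Lemma \ref{hormander} now shows that the $J$ vectors $\mathbf y$ have
\[
\rk_N=J\qquad\text{for some }N\ll B^2R^{1/2}\mathcal L.
\]

\emph{Step 3: the rank modulo $p$.} Discard from $S(X,M)$ the $O(\log X)$ primes that divide $\ell$ or a fixed denominator of $\theta$. Let $p$ be a remaining prime, with its $\p$ and $m$. Proposition \ref{modp} applies at every place above $\p$, with $H\asymp B^2X$. Our choice of $B$ gives
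\[
H^{1/2}N\ll B^4R\,X^{-\varepsilon}\mathcal L.
\]
Since $n=r+10$, the rank of the reduction, divided by $J$, is
\[
\ll(X^{-\varepsilon}\mathcal L)^r\,B^{30}H^6N^{10}\ll X^{68-\varepsilon r}\mathcal L^r.
\]
For large $X$ this is less than $1/2$.

\emph{Step 4: the determinant.} Multiply all the vectors $\mathbf y$ by $\ell^{2k+1}$ and by the denominator of $\theta$. Let $D\ne0$ be a $J\times J$ minor of their matrix of monomials of degree $N$. By Proposition \ref{size}, $D$ is an integer of $K'=\Q(\theta,E[\ell])$, and each of its conjugates satisfies
\[
\log|\sigma D|\le J\log J+O(JN\log X)\ll JN\log X.
\]
By Step 3 and the Smith normal form, every prime of $K'$ above $\p$ divides $D$ to order at least $J/2$. The extension $K'/\Q(\theta)$ is unramified at $\p$. So $p$ divides the norm of $D$ to order at least $\frac J2[K':\Q(\theta)]$. Comparing the two estimates, we obtain
\[
\#S(X,M)\ll N\log X\ll X^{1+2\varepsilon}(M/X)^{\kappa}(\log X)^6.
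\]
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

A random model suggests that the theorem holds with $\kappa=1$. Our argument does not reach this exponent, and it says nothing about inhomogeneous polynomial relations between $a_p$ and $a_p'$.

\section{Corollaries}\label{corollaries}

For a CM curve, the representation of $4p$ by a quadratic form supplies a further small integer. Gallagher's argument \cite{Gallagher} then takes the place of Theorem \ref{main}.

\begin{lemma}\label{cm}
Let $E/\Q$ have CM by $\Q(\sqrt{-D})$, with $D>0$ squarefree, and let $\theta\notin\Q(\sqrt{-D})$ be algebraic. Then $\#S(X,2\sqrt X)\ll X^{3/4}\log X$.
\end{lemma}

\begin{proof}
At an ordinary prime we have $4p=a_p^2+Df^2$ with $f\in\Z$. Hence $a_p\sqrt{-D}\equiv\pm Df$ modulo a prime $\PP\mid\p$ of $\Q(\theta,\sqrt{-D})$. Consider the $B^3$ distinct numbers
\[
m_1+m_2\sqrt{-D}+m_3\theta,\qquad 1\le m_i\le B.
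\]
If $p\in S(X,2\sqrt X)$, their products with $a_p$ are congruent to integers of size $O(B\sqrt X)$. So they occupy $O(B\sqrt X)$ classes modulo $\PP$.

Take $B=\lceil CX^{1/4}\rceil$ with $C$ large. By the Cauchy--Schwarz inequality, $\gg B^5/\sqrt X$ pairs of distinct numbers are congruent. After clearing denominators, the product of all differences has a norm of logarithm $O(B^6\log X)$. The number of primes is therefore $O(B\sqrt X\log X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homogeneous}]
For large $p$, the hypotheses give $a_p'\equiv\theta a_p\not\equiv0$ modulo a prime above $p$, where $\theta$ is a nonzero root of $P(1,y)$. We treat each $\theta$ separately. We may exchange the curves, replacing $\theta$ by $1/\theta$.

Suppose that $\theta$ is irrational. If one curve has no CM, apply Theorem \ref{main} to it with $M=2\sqrt X$. If both have CM, their CM fields differ. Then $\theta$ lies outside one of them, and Lemma \ref{cm} applies.

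Suppose that $\theta$ is rational. Then $a_p'=\theta a_p$ for large $p$. Assume first that $E$ has no CM, and consider the Galois action on the two $2$-adic Tate modules. By Serre's open image theorem \cite{Serre72}, Goursat's lemma and Faltings's isogeny theorem \cite{Faltings}, the Zariski closure of its image contains $SL_2\times\{1\}$. The function $\operatorname{tr}g'-\theta\operatorname{tr}g$ is nonconstant on every coset of this subgroup. So its zero set has measure zero, and the primes have density zero by Chebotarev's theorem \cite{Serre81}.

If both curves have CM, write $4p=a_p^2+Df^2=a_p'^2+D'f'^2$. Then
\[
Df^2-D'f'^2=(\theta^2-1)a_p^2,
\]
and $DD'$ is not a square. For each value of $a_p$ there are $O(X^\varepsilon)$ solutions with $f,f'\ll\sqrt X$. This leaves $O(X^{1/2+\varepsilon})$ primes $p\le X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
For the ordinary primes, use Theorem \ref{main} with $\theta=\sqrt[3]2$ and $M=2\sqrt X$. The supersingular primes number $O(X^{3/4})$ by \cite{Elkies}.
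\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
Let $\partial_i$ be a nonzero invariant derivation on $E_i$ defined over $\Q$. For some $I\subset\{1,\dots,g\}$, the space $\h$ has a basis
\[
\partial_i+\sum_{j\notin I}c_{ij}\partial_j\qquad(i\in I).
\]
Let $K/\Q$ be a finite Galois extension that contains the $c_{ij}$ and the CM fields, and over which all homomorphisms between the $E_i$ are defined. Let $p$ be large, let $\p\mid p$ have Frobenius $\sigma$, and write $a_i=a_p(E_i)$. The $p$th power of the $i$th basis vector is $a_i\partial_i+\sum_jc_{ij}^pa_j\partial_j$. Hence $\h$ is $p$-closed at $\p$ if and only if
\begin{equation}\label{closed}
a_j\,\sigma(c_{ij})\equiv a_i\,c_{ij}\pmod\p\qquad\text{whenever }c_{ij}\ne0.
\end{equation}

We claim that, outside a set of primes $p$ of density zero, each of these conditions depends only on $\sigma$. This is true of the condition $a_i=0$, by Deuring's criterion in the CM case and by \cite{Serre81} otherwise.

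If $E_i$ and $E_j$ are not isogenous, apply Corollary \ref{homogeneous} to a form $P$ such that $P(1,y)$ vanishes at all the numbers $c_{ij}/\sigma(c_{ij})$. Outside density zero, \eqref{closed} then holds exactly when $a_i=a_j=0$.

If they are isogenous, the graph of an isogeny is an abelian subvariety with some slope $\beta\in K^\times$. Its Lie algebra is $p$-closed, so $a_j\sigma(\beta)\equiv a_i\beta$. For large $p$, condition \eqref{closed} then holds exactly when $a_i=0$ or $\sigma$ fixes $c_{ij}/\beta$. This proves the claim.

We obtain a subset $C\subset\operatorname{Gal}(K/\Q)$ such that, outside density zero, $\h$ is $p$-closed at $\p$ exactly when $\operatorname{Frob}_\p\in C$. Thus $\mathcal P(\h)$ agrees up to density zero with the set of primes whose Frobenius class meets $C$.

Finally, suppose that the curves are pairwise non-isogenous and at most one has CM. If some $c_{ij}$ is nonzero, the condition $a_i=a_j=0$ has density zero, and so does $\mathcal P(\h)$. If all $c_{ij}$ vanish, then $\h=\operatorname{Lie}\prod_{i\in I}E_i$.
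\end{proof}

\end{document}
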